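# A short proof of the Tauberian theorem for monomial summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo and Mozo-Fernández showed that summability processes attached to different monomials are incompatible. We deduce their theorem from Ramis's classical one-variable theorem by a single substitution, $x_i=c_it^{m_i}$. The reduction consists of two short lemmas proved from the definition. It works in any number of variables and needs no induction or case distinction. A proof of Ramis's theorem is included, so only textbook complex analysis is assumed.

## 1. Introduction

### Definitions

Let $E$ be a complex Banach space, $x=(x_1,\dots,x_d)$ and $\hat f=\sum a_\alpha x^\alpha\in E[[x]]$. Multi-indices are compared componentwise, $|\alpha|=\sum\alpha_i$, and $0^0=1$. The letter $C$ denotes a constant that may change from line to line.

Fix $p\in\mathbb N^d\setminus\{0\}$ and $k>0$. The part of $\hat f$ made of the terms not divisible by $(x^p)^N$ is
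$$S_N(x)=\sum_{\alpha\not\ge Np}a_\alpha x^\alpha .$$
A *sector in the monomial $x^p$* is a set
$$\Pi_p(\theta,\eta,r)=\{x:\ \max_i|x_i|<r,\ \ x^p\ne0,\ \ |\arg x^p-\theta|<\eta\}.$$
As in one variable, each point carries its value of $\arg x^p$, so the opening may exceed $2\pi$.

The series $\hat f$ is *$k$-summable in $x^p$ in the direction $\theta$* if there are $\eta>\pi/(2k)$, $r>0$ and a holomorphic map $f:\Pi_p(\theta,\eta,r)\to E$ such that all $S_N$ converge for $\max|x_i|<r$ and, on the sector,
$$\|f(x)-S_N(x)\|\le C^{N+1}N^{N/k}\,|x^p|^N\qquad(N\ge0).\tag{1}$$
It is *$k$-summable in $x^p$* if this holds for all but finitely many $\theta$ modulo $2\pi$. The exceptions are the *singular* directions. The numbers $\eta,r,C$ may depend on $\theta$.

This is the definition of [3] and [5, §2], after passing to a subsector and using $N!\le N^N\le e^NN!$. For $d=p=1$ it is classical $k$-summability.

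The series that are $k$-summable in $x^p$ form a vector space $\mathcal S(p,k)$, which contains the convergent series. We call the vector $w=kp\in\mathbb R^d$ the *level*.

### The theorem

**Theorem 1.**

(a) *The space $\mathcal S(p,k)$ depends only on the level $w=kp$. We denote it by $\mathcal S_w$.*

(b) *Let $\hat f_j\in\mathcal S_{w_j}$ for $1\le j\le s$, with pairwise distinct levels. If $\hat f_1+\dots+\hat f_s$ converges, then every $\hat f_j$ converges.*

**Corollary 2.** *Let $w_0,\dots,w_s$ be any levels, let $\hat f_j\in\mathcal S_{w_j}$ for $1\le j\le s$, and put $\hat f_0=\hat f_1+\dots+\hat f_s$. Let $\hat g_w$ be the sum of those $\hat f_j$, $j\ge1$, with $w_j=w$. Then*
$$\hat f_0\in\mathcal S_{w_0}\iff \hat g_w\text{ converges for every }w\ne w_0 .$$
*In particular, if $\hat g_{w_1},\dots,\hat g_{w_s}$ diverge, then $\hat f_0\in\mathcal S_{w_0}$ if and only if $w_j=w_0$ for all $j$.*

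For monomials $x_1^{p_j}x_2^{q_j}$ and orders $k_j$, the equality $w_j=w_0$ reads $p_j/p_0=q_j/q_0=k_0/k_j$. So the last assertion is the main theorem of Carrillo and Mozo-Fernández [5, Theorem 3.9], with the exclusion of cancellation made explicit.

That exclusion is necessary. The statement in [5] asks only that each $\hat f_j$ diverge, although the introduction there warns of trivial situations. Read literally, it fails for $\hat f_1=-\hat f_2=\sum(-1)^nn!\,(x_1x_2)^n$, whose sum $0$ is summable at every level. Corollary 2 has no divergence hypothesis and decides every case. It therefore contains every true instance of the original statement.

### Previous proofs

The one-variable result is classical [8, 9]; see also [1].

**Ramis's theorem.** *Let $X$ be a complex Banach space and $0<\kappa<\ell$. If $\sum b_nt^n\in X[[t]]$ is $\kappa$-summable and $\|b_n\|\le C^{n+1}n^{n/\ell}$, then the series converges.*

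I know of three published treatments in several variables.

- **Carrillo and Mozo-Fernández [5]** treat $d=2$ and quote Ramis's theorem. They make the monomial into a variable by the operators $T_{p,q}$ of [3], built from ramifications and Laurent expansions. They then compare Gevrey orders in different monomials and prove that blow-ups preserve summability. The proof ends with an induction on $s$ in three cases.

- **Carrillo [4, §5]** treats all $d$. He observes that the transformed series need not be summable in any fixed Banach space of the construction, because the radius in (1) depends on the direction. Ramis's theorem therefore cannot simply be applied to it. His proof uses a Borel–Laplace theory for monomials, extending [6], together with blow-ups.

- **Carrillo, Mozo-Fernández and Schäfke [7]** extend the result to analytic germs, which we do not consider. They use the operators $T$, adapt the classical one-variable arguments, and order the monomials by a sequence of blow-ups.

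### What is new

The contribution is the proof. We substitute $x_i=c_it^{m_i}$ and let $c$ range over the compact set
$$K=\{c:\ |c_1|=\dots=|c_d|=1,\ c^p=1\}.$$
This has three effects.

1. A series of level $w$ becomes an $(m\cdot w)$-summable series in $t$ over the *fixed* Banach space $C(K,E)$. A small radius in (1) only shortens the sector in $t$, so the difficulty observed in [4] disappears.
2. The norms of the new coefficients do not depend on $p$, and they detect convergence. Series attached to different monomials can thus be compared by the triangle inequality.
3. One generic $m$ separates all the levels at once.

The operators $T$, the monomial Borel–Laplace theory, the chains of blow-ups and the induction are no longer needed. No result of [3–7] is used.

The curves $t\mapsto(c_it^{m_i})$ themselves are familiar: they underlie the weighted Borel transforms of [2, 6]. Summation in $x_1$ with $x_2$ as a parameter, the analogue for $m=(1,0)$, is mentioned at the end of [5, §2].

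## 2. Changing the truncation

**Lemma 3.** *Let $\hat f\in\mathcal S(p,k)$, and let $f$ satisfy (1) on a set $\Pi$. There are $\rho\in(0,1)$ and $C$ with the following property. For every $N\ge0$ and every set $A\subset\mathbb N^d$ containing no $\alpha\ge Np$, the series $\sum_{\alpha\in A}a_\alpha x^\alpha$ converges for $\max|x_i|<\rho$, and for such $x$ in $\Pi$,*
$$\Big\|f(x)-\sum_{\alpha\in A}a_\alpha x^\alpha\Big\|\le C^{N+1}N^{N/k}\,\sup_{\alpha\notin A}|(x/\rho)^\alpha| .\tag{2}$$

*Proof.* By (1) for the indices $0$ and $N$, we have $\|S_N\|\le C^{N+1}N^{N/k}$ on the sector attached to any nonsingular direction. These directions are dense and the openings exceed $\pi/k$. So finitely many of the sectors cover a small torus $|x_1|=\dots=|x_d|=2\rho$. Cauchy's inequalities on this torus give
$$\sum_{\alpha\not\ge Np}\|a_\alpha\|\rho^{|\alpha|}\le 2^d\,C^{N+1}N^{N/k}.$$
This proves the convergence claim. It also bounds the sum of the terms of $S_N$ with $\alpha\notin A$ by the right side of (2). The same bound holds for $f-S_N$ by (1), because $Np\notin A$. ∎

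We apply the lemma twice, each time with $N=\lceil\lambda n\rceil$ for a fixed $\lambda>0$. Since $N\le\lambda n+1$, there is a constant $C_1$ with
$$C^{N+1}N^{N/k}\le C_1^{\,n+1}n^{\lambda n/k}\qquad(n\ge0).\tag{3}$$

## 3. Restriction to curves

Fix a vector $m$ of positive integers and write $t^mc=(t^{m_1}c_1,\dots,t^{m_d}c_d)$. Then
$$\hat f(t^mc)=\sum_{n\ge0}h_n(c)\,t^n,\qquad\text{where}\quad h_n(c)=\sum_{m\cdot\alpha=n}a_\alpha c^\alpha .$$
Let $\|\hat f\|_n$ be the maximum of $\|h_n\|$ on the unit torus $\mathbb T^d$. This is a seminorm on $E[[x]]$, and
$$\hat f\text{ converges}\iff \|\hat f\|_n\le C^{n+1}\text{ for some }C\text{ and all }n.\tag{4}$$
Indeed, $\rho^n\|\hat f\|_n\le\sum\|a_\alpha\|\rho^{|\alpha|}$ for $0<\rho\le1$, and $\|a_\alpha\|\le\|\hat f\|_{m\cdot\alpha}$ by Cauchy's inequalities.

**Lemma 4.** *Let $\hat f\in\mathcal S(p,k)$ and $\kappa=k\,(m\cdot p)$. Let $K=\{c\in\mathbb T^d:c^p=1\}$, and let $X=C(K,E)$ with the supremum norm. Put $b_n=h_n|_K\in X$. Then $\sum b_nt^n$ is $\kappa$-summable, and*
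$$\|b_n\|_X=\|\hat f\|_n\le C^{n+1}n^{n/\kappa}.\tag{5}$$

*Proof.* Put $\mu=m\cdot p$, so that $(t^mc)^p=t^\mu$ for $c\in K$. For all but finitely many $\theta$ modulo $2\pi$, the direction $\mu\theta$ is nonsingular for $\hat f$. Let $f$ satisfy (1) on $\Pi_p(\mu\theta,\eta,r)$, and take $\rho$ from Lemma 3. Define
$$F(t)(c)=f(t^mc)\qquad\text{for } c\in K,\quad |\arg t-\theta|<\eta/\mu,\quad 0<|t|<\min(r,\rho).$$
This sector in $t$ has half-opening $\eta/\mu>\pi/(2\kappa)$. The map $f(t^mc)$ is jointly continuous and holomorphic in $t$, and $K$ is compact. Hence $F$ is holomorphic with values in $X$.

Apply Lemma 3 with $A=\{\alpha:m\cdot\alpha<n\}$ and $N=\lceil n/\mu\rceil$. This is allowed, since $\alpha\ge Np$ implies $m\cdot\alpha\ge N\mu\ge n$. For $x=t^mc$ and $\alpha\notin A$,
$$|(x/\rho)^\alpha|\le(|t|/\rho)^{m\cdot\alpha}\le(|t|/\rho)^n .$$
So (2) and (3) give
$$\Big\|F(t)-\sum_{j<n}b_jt^j\Big\|_X\le C^{n+1}n^{n/\kappa}|t|^n\qquad(n\ge0).$$
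This is $\kappa$-summability in the direction $\theta$. Dividing by $|t|^n$ and letting $t\to0$ gives $\|b_n\|_X\le C^{n+1}n^{n/\kappa}$.

Finally, every $z\in\mathbb T^d$ has the form $t^mc$ with $|t|=1$ and $c\in K$: take any $t$ with $t^\mu=z^p$. Since $h_n(z)=t^nh_n(c)$, the maxima of $\|h_n\|$ on $K$ and on $\mathbb T^d$ agree. ∎

## 4. Proof of the theorem

**Proof of Theorem 1(b).** Suppose some $\hat f_j$ diverges. After discarding the convergent ones, we may assume that all diverge. Then $s\ge2$.

Choose $m$ so that the numbers $\kappa_j=m\cdot w_j$ are distinct; $m=(1,M,\dots,M^{d-1})$ works for any large integer $M$. Number the series so that $\kappa_1<\kappa_2<\dots<\kappa_s$. By (4) and (5),
$$\|\hat f_1\|_n\le\|\hat f_1+\dots+\hat f_s\|_n+\sum_{j\ge2}\|\hat f_j\|_n\le C^{n+1}n^{n/\kappa_2}.$$
By Lemma 4, the numbers $\|\hat f_1\|_n$ are the norms of the coefficients of a $\kappa_1$-summable series in one variable. Ramis's theorem gives $\|\hat f_1\|_n\le C^{n+1}$. So $\hat f_1$ converges by (4), a contradiction. ∎

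**Proof of Theorem 1(a).** Let $kp=k'p'$. Write $p=bq$ and $p'=b'q$, with $q\in\mathbb N^d$ and positive integers $b,b'$. Then $kb=k'b'$.

The sector $\Pi_p(\theta,\eta,r)$ is the disjoint union of the sectors $\Pi_q\big((\theta+2\pi j)/b,\ \eta/b,\ r\big)$ for $0\le j<b$. So in the definition of $\mathcal S(p,k)$ we may equally require (1) on sectors in $x^q$ of opening greater than $\pi/(kb)$, in all but finitely many directions. The same sectors serve for $\mathcal S(p',k')$, and only the truncations differ.

Let $\hat f\in\mathcal S(p,k)$. On such a sector, apply Lemma 3 with $A=\{\alpha:\alpha\not\ge np'\}$ and $N=\lceil nb'/b\rceil$. The supremum in (2) equals $|(x/\rho)^{p'}|^n$. By (3),
$$\Big\|f(x)-\sum_{\alpha\not\ge np'}a_\alpha x^\alpha\Big\|\le C^{n+1}n^{n/k'}|x^{p'}|^n .$$
Thus $\hat f\in\mathcal S(p',k')$. The reverse inclusion follows by symmetry. ∎

**Proof of Corollary 2.** By (a), $\hat g_w\in\mathcal S_w$. If $\hat f_0\in\mathcal S_{w_0}$, apply (b) to
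$$(\hat g_{w_0}-\hat f_0)+\sum_{w\ne w_0}\hat g_w=0 .$$
Conversely, if $\hat g_w$ converges for all $w\ne w_0$, then $\hat f_0$ differs from $\hat g_{w_0}\in\mathcal S_{w_0}$ by a convergent series. ∎

## 5. The other comparison theorems of [5]

Theorem 1 shows that $\mathcal S_w\cap\mathcal S_{w'}$ consists of the convergent series whenever $w\ne w'$. With part (a), this is [5, Theorem 3.8(2)].

We have allowed zero exponents. A series that is $k$-summable in $x_1$, with coefficients bounded and holomorphic on a disc in $x_2$, lies in $\mathcal S_{(k,0)}$, and symmetrically for $x_2$. So [5, Theorem 3.11] is included too.

Finally, suppose that $\hat f\in\mathcal S_w$ is $1/k'$-Gevrey in $x^{p'}$. By Cauchy's inequalities, this gives $\|a_\alpha\|\le C^{|\alpha|+1}N^{N/k'}$, where $N$ is the largest integer with $Np'\le\alpha$. Put $w'=k'p'$. Since $N\le(m\cdot\alpha)/(m\cdot p')$, we get
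$$\|\hat f\|_n\le C^{n+1}n^{n/(m\cdot w')}.$$
If $w'_i>w_i$ for *some* $i$, choose $m$ with $m\cdot w'>m\cdot w$. Then $\hat f$ converges, by Lemma 4, Ramis's theorem and (4). This contains [5, Theorem 3.8(1)], which assumes $w_i'>w_i$ for *all* $i$.

## Appendix. Proof of Ramis's theorem

This is the classical argument by the Borel transform (cf. [1, 9]), included for completeness. It uses two textbook facts.

*Hankel's formula.* Let $\pi/2<\phi<\pi$ and $R>0$. Let $\gamma_R$ be the boundary of $D_R=\{u:|u|\ge R,\ |\arg u|\le\phi\}$, oriented by increasing argument. Then
$$\frac1{2\pi i}\int_{\gamma_R}e^{yu}u^{-\lambda}\,\frac{du}u=\frac{y^\lambda}{\Gamma(1+\lambda)}\qquad(y>0,\ \lambda\ge0).$$

*The Phragmén–Lindelöf principle* [10, §5.61]. Consider a function that is holomorphic in an infinite sector of opening less than $\pi/\sigma$, continuous on its closure, and $O(e^{|z|^\sigma})$. If it is bounded on the two edges, the same bound holds inside. The version with values in $X$ follows by applying linear functionals.

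**Step 1: the Borel transform is entire.** Put
$$B(z)=\sum_{n\ge0}\frac{b_nz^n}{\Gamma(1+n/\kappa)},\qquad \delta=\frac1\kappa-\frac1\ell>0 .$$
By Stirling's formula, the $n$th coefficient has norm at most $C^{n+1}n^{-\delta n}$. So $B$ is entire of order at most $1/\delta$. Fix $\sigma>\max(1/\delta,2\kappa)$. Then $\|B(z)\|=O(e^{|z|^\sigma})$.

**Step 2: on each nonsingular ray, $\|B(z)\|\le Ce^{R|z|^\kappa}$ for some $R$.** After a rotation, the ray is the positive real axis. Let $F$ be the sum in this direction, and put $G(u)=F(u^{-1/\kappa})$. For suitable $\phi$ and $R$, the map $G$ is holomorphic near $D_R$, and on $D_R$
$$\Big\|G(u)-\sum_{j<n}b_ju^{-j/\kappa}\Big\|\le C^{n+1}\Big(\frac n{|u|}\Big)^{n/\kappa}\qquad(n\ge0).\tag{6}$$
In particular $G$ is bounded. Hence
$$I(y)=\frac1{2\pi i}\int_{\gamma_R}e^{yu}G(u)\,\frac{du}u$$
is holomorphic for $|\arg y|<\phi-\pi/2$, and $\|I(y)\|\le Ce^{Ry}$ for real $y\ge1$.

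Given $y>0$ and $n\ge Ry$, move the contour to $\gamma_{n/y}$ and substitute $u=nv/y$. On $\gamma_1$ we have $|v|\ge1$ and $|e^{nv}|\le e^{n-1}|e^v|$. So Hankel's formula and (6) give
$$\Big\|I(y)-\sum_{j<n}\frac{b_jy^{j/\kappa}}{\Gamma(1+j/\kappa)}\Big\|\le C^{n+1}y^{n/\kappa}e^{n}\int_{\gamma_1}|e^v|\,|dv| .$$
For small $y$ the right side tends to $0$ as $n\to\infty$. Thus $I(y)=B(y^{1/\kappa})$ for small $y>0$, and by analyticity for all $y>0$. This proves the claim.

**Step 3: the bound holds everywhere.** Choose finitely many nonsingular rays that cut the plane into sectors of opening less than $\pi/\sigma$. Take one $R$ valid for all these rays. On such a sector, with bisector $\beta$, we have $\operatorname{Re}\big((e^{-i\beta}z)^\kappa\big)\ge|z|^\kappa/2$, because $\sigma>2\kappa$. Therefore
$$B(z)\exp\big(-2R\,(e^{-i\beta}z)^\kappa\big)$$
is bounded on the edges, and by the Phragmén–Lindelöf principle it is bounded inside. Hence $\|B(z)\|\le Ce^{2R|z|^\kappa}$ on $\mathbb C$.

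For $n\ge1$, Cauchy's inequality on $|z|=n^{1/\kappa}$ now gives
$$\|b_n\|\le Ce^{2Rn}\,n^{-n/\kappa}\,\Gamma(1+n/\kappa).$$
By Stirling's formula the right side grows at most geometrically, so the series converges. ∎
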